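\documentclass[12pt, prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Truly naked static and rotating black holes and curvature invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A horizon is called truly naked if the Kretschmann scalar stays finite while the curvature measured in free fall diverges. Such horizons have been classified by inserting prescribed expansions of the metric. We treat arbitrary static spacetimes, with no expansions, spatial symmetry or field equations. Along any causal geodesic that reaches a horizon with bounded Kretschmann scalar, the surface gravity exists as a limit. If it is non-zero, tidal forces grow at most as the inverse of the remaining proper time. Moreover, the $j$-th derivative of the Riemann tensor is bounded in the free-falling frame whenever the scalar square of its $(2j+2)$-th derivative is bounded. The number $2j+2$ is optimal. If all invariants are bounded and the cross-sections are compact, the metric extends smoothly through the horizon. For zero surface gravity the opposite holds: the horizon can always be made truly naked without changing the limiting behavior of any polynomial invariant. The estimates are extended to rotating black holes.
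\end{abstract}

\maketitle

\section{Introduction}

The simplest way to look for a singularity is to compute scalar invariants of the curvature. This test can fail, since the curvature may diverge in a parallel frame along a geodesic while the scalars stay finite \cite{ek,es}. Horizons are a natural place for this to happen, because the boost between a static and a falling observer grows there without bound. Horowitz and Ross found ``naked'' black holes, for which this boost makes tidal forces very large \cite{hr}. Pravda and Zaslavskii showed that on distorted horizons they can be infinite, and called such objects truly naked black holes (TNBH) \cite{pz}. Zaslavskii then found spherically-symmetric TNBH and classified horizons with power-like asymptotics \cite{z}. He concluded that, for integer powers, a spherical TNBH has to be extremal or ultraextremal.

Later work related this classification to the extendibility of the metric \cite{beoz,mm} and included rotation \cite{tz,oz}. Singular extremal horizons with finite scalars also turned out to be common among solutions of the field equations \cite{hks,ax}. Much less is known about what the invariants with derivatives,
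\begin{equation}
I_{m}=\nabla _{\mu _{1}}\ldots \nabla _{\mu _{m}}R_{\alpha \beta \gamma \delta }\,\nabla ^{\mu _{1}}\ldots \nabla ^{\mu _{m}}R^{\alpha \beta \gamma \delta },  \label{Im}
\end{equation}
say about a horizon. The closest result is in Sec.~4.2 of \cite{pz}. There the metric is static, four-dimensional, non-extremal and expandable in integer powers of the proper distance, and a direct calculation shows that the coefficient responsible for infinite tidal forces also makes $I_{2}$ diverge. The general relation between singular horizons and higher derivatives of the curvature was left open in \cite{beoz}. A criterion involving invariants of all orders was obtained recently for the centre of a static spherical metric \cite{as}, again under an assumption on the form of the metric functions.

The aim of this paper is to find this relation for horizons with no assumption on the asymptotics or the spatial symmetry, in any dimension. For a non-extremal horizon we obtain optimal bounds on the free-fall curvature and all its derivatives in terms of the $I_{m}$ (Theorem 1). The hypotheses concern a single geodesic, which need not be radial. In particular, \emph{a static TNBH with bounded $I_{0}$ and $I_{2}$ must have zero surface gravity}. This is the form in which the conclusion of \cite{z} holds in general. We show next that bounded invariants imply a smooth extension through a compact non-extremal horizon (Theorem 2), and that nothing of this kind holds in the extremal case (Theorem 3). Finally, we include rotation (Theorem 4).

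\section{Spherically-symmetric case}

We start with two examples which show what can be true in general. Let
\begin{equation}
ds^{2}=-U(x)dt^{2}+\frac{dx^{2}}{U(x)}+r^{2}(x)d\Omega ^{2},
\end{equation}
with a horizon at $x=0$. A radial observer with energy $\varepsilon $ per unit mass obeys $\dot{x}^{2}=\varepsilon ^{2}-U$. We let him reach the horizon at proper time $\tau =0$. The unit vector $e_{\theta }$ is parallel along his path, and the transverse tidal force is
\begin{equation}
R(e_{\theta },u,e_{\theta },u)=-\frac{\ddot{r}}{r}=-\frac{(\varepsilon ^{2}-U)r^{\prime \prime }}{r}+\frac{U^{\prime }r^{\prime }}{2r}.  \label{tid}
\end{equation}
Its $j$-th derivative with respect to $\tau $ is a component of $\nabla ^{j}R$ in the free-falling frame. Here and below $R$ denotes the Riemann tensor.

\subsection{Non-extremal example}

In fixed units of length, take
\begin{equation}
U=2\kappa x,\qquad r=r_{0}+x-x^{s},  \label{ex1}
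\end{equation}
where $s>1$ is not an integer. In the coordinates $z^{0}=\sqrt{2x/\kappa }\sinh \kappa t$, $z^{1}=\sqrt{2x/\kappa }\cosh \kappa t$ the $(t,x)$ part of the metric is Minkowskian and $x$ is a quadratic form. On $z^{0}=0$ the coordinate frame is the static one, and the derivatives of $x^{s}$ of order $i$ are $O((z^{1})^{2s-i})$. Hence $I_{0},\ldots ,I_{m}$ are bounded if $s\geq 1+m/2$. On the other hand, $x(\tau )$ is smooth and has a simple zero. For $s<j+2$ the $j$-th derivative of (\ref{tid}) therefore diverges as
\begin{equation}
|\tau |^{s-2-j}.  \label{rate1}
\end{equation}
The choice $s=j+7/4$ shows that bounds on $I_{0},\ldots ,I_{2j+1}$ do not control $\nabla ^{j}R$ in free fall.

No exotic matter is involved. The Einstein equations give $4\pi (\rho +p_{r})=-Ur^{\prime \prime }/r>0$, and on the horizon $8\pi \rho =-8\pi p_{r}=r_{0}^{-2}-2\kappa /r_{0}$, $8\pi p_{\perp }=2\kappa /r_{0}$. The dominant energy condition thus holds near the horizon if $\kappa r_{0}<1/4$.

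\subsection{Extremal example}

Now take $U=H^{-2}$ and $r=xH$, with
\begin{equation}
r=x+M+M_{1}\left( \frac{x}{1+x}\right) ^{s},\qquad 0<s<1,\quad M>0,\quad M_{1}>0.  \label{ex2}
\end{equation}
A metric of this Majumdar-Papapetrou form solves the Einstein-Maxwell equations with charged dust, whose mass and charge densities equal $-\Delta H/(4\pi H^{3})$, where $\Delta $ is the flat Laplacian \cite{das}. Here $\Delta H=r^{\prime \prime }/x<0$, so the density is positive. The solution is asymptotically flat and obeys the dominant energy condition everywhere.

With $z=-\ln x$ the metric reads $-e^{-2z}r^{-2}dt^{2}+r^{2}(dz^{2}+d\Omega ^{2})$. The static components of $\nabla ^{m}R$ are polynomials in $1/r$ and the $z$-derivatives of $r$. As $z\rightarrow \infty $, all these derivatives tend to zero and $r\rightarrow M$. Every polynomial invariant therefore has the same horizon value as for the extremal Reissner-Nordstr\"{o}m metric ($M_{1}=0$). Yet (\ref{tid}) diverges as $|\tau |^{s-2}$. The mechanism, a non-integer power in an AdS$_{2}$ throat, is the one emphasized in \cite{hks}.

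\section{Generic metric with a Killing vector}

\subsection{Rest frame}

From now on the metric is smooth, the dimension is $D\geq 3$, and $\xi $ is a Killing vector, future time-like at the points considered. We write
\begin{equation}
U=N^{2}=-g(\xi ,\xi ),\qquad e_{0}=\xi /N,\qquad \nabla N=\kappa n,
\end{equation}
where $n$ is a unit vector and $\kappa \geq 0$ is a function. For a tensor $T$, let $|T|^{2}$ be the sum of the squares of its components in an orthonormal frame containing $e_{0}$.

In a static spacetime, time reflection makes all components of $\nabla ^{m}R$ with an odd number of time indices vanish. This gives the known relation (cf. \cite{how})
\begin{equation}
|\nabla ^{m}R|^{2}=I_{m}\qquad \text{(static case).}  \label{pos}
\end{equation}

Define the antisymmetric operator $FX=\nabla _{X}\xi $. We use two standard identities \cite{w}:
\begin{equation}
\nabla _{X}F=R(X,\xi ),  \label{k1}
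\end{equation}
\begin{equation}
\sum_{i}T(X_{1},\ldots ,FX_{i},\ldots )=-(\nabla _{\xi }T)(X_{1},X_{2},\ldots ).  \label{k2}
\end{equation}
In the first, $R(X,\xi )$ is the curvature operator. The second says that $\mathcal{L}_{\xi }T=0$ and holds for every $T=\nabla ^{j}R$. Since $F\xi =N\nabla N$, we have
\begin{equation}
FX=\kappa (X^{0}n+X^{n}e_{0})+BX.  \label{F}
\end{equation}
Here $X^{0}$ and $X^{n}$ are the components along $e_{0}$ and $n$, and $B$ is antisymmetric and purely spatial. The tensor $B/N$ is the vorticity of the observers at rest. We assume that it is bounded:
\begin{equation}
|B|\leq CN.  \label{vort}
\end{equation}
\emph{In a static spacetime $B=0$, so this is no restriction.} For rotating black holes we derive (\ref{vort}) in Sec.~V. Throughout, $C$ and $c$ are positive constants which may change from line to line, and $f\asymp h$ means $ch\leq f\leq Ch$.

\subsection{Boosted frame}

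Let $c\leq \kappa \leq C$ and let $N$ be small. The first term of (\ref{F}) has the simple eigenvalues $\mp \kappa $. Hence $F$ has simple eigenvalues $\mp \lambda $, where $\lambda =\kappa +O(N)$, with null eigenvectors
\begin{equation}
l=\frac{e_{0}-n}{\sqrt{2}}+O(N),\qquad k=\frac{e_{0}+n}{\sqrt{2}}+O(N).  \label{lk}
\end{equation}
We normalize them by $g(l,e_{0})=-1/\sqrt{2}$ and $g(l,k)=-1$. Let $e_{a}$ be an orthonormal basis of the transverse space, orthogonal to $l$ and $k$. On this space $F$ acts as an antisymmetric matrix. For static metrics the corrections $O(N)$ are absent and only $\kappa \neq 0$ is needed.

The boost weight of a component $T(X_{1},X_{2},\ldots )$ in this frame is the number of arguments equal to $l$ minus the number equal to $k$. Let $|T|_{b}^{2}$ and $|T|_{\geq b}^{2}$ be the sums of squares of the components of weight $b$ and of weight at least $b$. The weights of $\nabla ^{j}R$ do not exceed $j+2$.

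It is well known that on a regular bifurcation surface an invariant tensor has only components of weight zero (see, e.g., \cite{jkm}). We need a quantitative version which does not presuppose that such a surface exists.

On the components of weight $b$, the left side of (\ref{k2}) acts as $-b\lambda $ plus an antisymmetric matrix. Its norm is therefore at least $|b|\lambda |T|_{b}$. The right side involves only components of $\nabla T$ of weights $b-1$, $b$ and $b+1$. Let $\nu =N(1+O(N))$ be the Euclidean norm of the components of $\xi $ in the null frame. Summing the squares over all weights $\geq b$ and using the Cauchy-Schwarz inequality, we get for $b\geq 1$
\begin{equation}
b\lambda \,|T|_{\geq b}\leq \nu \,|\nabla T|_{\geq b-1}.
\end{equation}
The tensor $\nabla T$ is also invariant, so this can be iterated:
\begin{equation}
|T|_{\geq b}\leq \frac{1}{b!}\left( \frac{\nu }{\lambda }\right) ^{b}|\nabla ^{b}T|_{\geq 0}.  \label{lad}
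\end{equation}
This is the basic inequality of the paper. Each bounded derivative supplies one factor of $N$, which compensates one power of the Lorentz factor of a falling observer.

We now boost the frame:
\begin{equation}
\bar{l}=\frac{\sqrt{2}}{N}\,l,\qquad \bar{k}=\frac{N}{\sqrt{2}}\,k.
\end{equation}
The vectors $\bar{l},\bar{k},e_{a}$ are orthonormal for the positive definite metric $G_{\mu \nu }=g_{\mu \nu }+(\bar{l}+\bar{k})_{\mu }(\bar{l}+\bar{k})_{\nu }$. We denote its norm by $\Vert \cdot \Vert $. Then
\begin{equation}
\Vert T\Vert ^{2}=\sum_{b}\left( \frac{2}{N^{2}}\right) ^{b}|T|_{b}^{2}.  \label{bar}
\end{equation}
The tensor $F$ has weight zero, and $e_{0}=k/\sqrt{2}+O(1)\,l+O(N)\,e_{a}$. Therefore
\begin{equation}
\Vert F\Vert \leq C,\qquad \Vert \xi -\bar{k}\Vert \leq CN^{2}.  \label{xik}
\end{equation}

The following remark will be used several times. The vectors $\bar{l}$ and $\bar{k}$ are eigenvectors of $F$ for simple eigenvalues, normalized by $g(\bar{l},\xi )=g(\bar{l},\bar{k})=-1$. Thus $\lambda $, $\bar{l}$, $\bar{k}$ and $G$ are fixed smooth Lorentz-covariant functions of the pair $(\xi ,F)$. In the boosted frame this pair stays in a compact subset of the domain of these functions. Applying the chain rule in a parallel frame that coincides with the boosted one at a given point, we find
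\begin{equation}
\Vert \nabla _{X}G\Vert \leq C\left( \Vert \nabla _{X}\xi \Vert +\Vert \nabla _{X}F\Vert \right) .  \label{chain}
\end{equation}
In the same way, all covariant derivatives of these functions are bounded in $\Vert \cdot \Vert $ if all those of $\xi $ and $F$ are.

\subsection{Tidal forces and temperature}

Inequality (\ref{lad}) has an immediate consequence. At any point of a static spacetime where $\kappa \neq 0$, consider an observer with energy $\varepsilon $ per unit mass who moves along $-n$. In his frame a component of weight $b$ is multiplied by $e^{b\alpha }$, where $e^{\alpha }\leq 2\cosh \alpha =2\varepsilon /N$. Now $\nu =N$ and $\lambda =\kappa $ exactly. The norm of the curvature in his frame thus obeys
\begin{equation}
|R|_{\mathrm{fall}}\leq \sqrt{I_{0}}+\frac{2\varepsilon }{\kappa }\sqrt{I_{1}}+\frac{2\varepsilon ^{2}}{\kappa ^{2}}\sqrt{I_{2}}.  \label{point}
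\end{equation}
The redshift factor has dropped out. On a regular horizon $\kappa =2\pi T_{H}$, where $T_{H}$ is the Hawking temperature. In any static family with uniformly bounded $I_{0}$, $I_{1}$, $I_{2}$, the growth of horizon tidal forces near extremality \cite{hr,hks} can therefore be no faster than $T_{H}^{-2}$.

\section{Distorted horizons}

\subsection{Surface gravity along a geodesic}

Let $\gamma (\tau )$, $\tau _{0}\leq \tau <0$, be an affinely parametrized future-directed geodesic with tangent $u$. We put $g(u,u)=-\delta $, with $\delta =1$ or $0$. We assume only that, \emph{along $\gamma $}, the vector $\xi $ is time-like, $|R|$ is bounded and (\ref{vort}) holds. In a static spacetime this just means that the Kretschmann scalar is bounded along $\gamma $.

The energy $\varepsilon =-g(u,\xi )>0$ is conserved, and
\begin{equation}
u=\frac{\varepsilon }{N}e_{0}+p,\qquad |p|^{2}=\frac{\varepsilon ^{2}}{N^{2}}-\delta .
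\end{equation}
We call $\int |p|\,d\tau $ the spatial length of $\gamma $. Since $|u||\xi |\leq \sqrt{2}\varepsilon $, Eq.~(\ref{k1}) gives
\begin{equation}
|\nabla _{u}F|\leq C.  \label{dF}
\end{equation}
Put $\Phi =\frac{1}{2}\mathrm{tr}F^{2}=\kappa ^{2}-\frac{1}{2}|B|^{2}$ and $y=|\Phi |+U$. By (\ref{vort}), $|F|^{2}\leq Cy$. We have $|\dot{\Phi}|\leq C|F|$ and $|\dot{U}|=2N\kappa |u^{n}|\leq 2\varepsilon \kappa $. Hence $|\dot{y}|\leq C\sqrt{y}$, so $\sqrt{y}$ is Lipschitz in $\tau $. It follows that $y$ and $U$ have finite limits as $\tau \rightarrow 0$.

If the limit of $U$ is positive, then $|u|$ and $|\nabla _{u}e_{0}|$ are bounded. A parallel frame then differs from the rest frame by a bounded Lorentz transformation, and no enhancement of the curvature occurs.

We therefore suppose that $N\rightarrow 0$, which is what we mean by reaching a horizon. Since $y=\kappa ^{2}+O(N^{2})$, the limit
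\begin{equation}
\kappa _{H}=\lim_{\tau \rightarrow 0}\kappa
\end{equation}
exists. This is the surface gravity. If $\kappa _{H}=0$, then $N\leq \sqrt{y}\leq C|\tau |$ and the spatial length is infinite. We call this case extremal; it includes the ultraextremal one.

\subsection{Non-extremal case}

Let $\kappa _{H}>0$. We work near $\tau =0$ and proceed in four steps.

\emph{1. The rate of approach.} Write $p=u^{n}n+w$ with $w$ orthogonal to $n$. From $\dot{U}=-2g(Fu,\xi )$ and (\ref{k1}),
\begin{equation}
\ddot{U}=-2g(Fu,Fu)-2g(R(u,\xi )u,\xi ).
\end{equation}
The last term is bounded. By (\ref{F}),
\begin{equation}
g(Fu,Fu)=\kappa ^{2}(\delta +|w|^{2})+2\kappa u^{0}g(n,Bw)+|Bu|^{2},
\end{equation}
and the middle term is $O(|w|)$ by (\ref{vort}). Together with the normalization of $u$, this gives
\begin{equation}
\ddot{U}\leq C-c|w|^{2},\qquad \dot{U}^{2}=4\kappa ^{2}\left[ \varepsilon ^{2}-U(\delta +|w|^{2})\right] .  \label{UU}
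\end{equation}
The function $\dot{U}-C\tau $ is monotonic and bounded, so $\dot{U}$ has a limit. This limit cannot be positive, since $U>0$ and $U\rightarrow 0$. Suppose it is zero. The second relation in (\ref{UU}) then gives $|w|\rightarrow \infty $, and the first gives $\ddot{U}<0$ near $\tau =0$. Hence $\dot{U}>0$ there, which is again impossible. So the limit is negative, and
\begin{equation}
N^{2}\asymp |\tau |,\qquad u^{n}<0,\qquad \int^{0}\frac{d\tau }{N}<\infty .  \label{int}
\end{equation}
In particular, the spatial length is finite. We note for later use that the passage from (\ref{UU}) to (\ref{int}) requires only $\kappa \asymp 1$ and $\varepsilon \asymp 1$.

\emph{2. The velocity is bounded in the boosted frame.} Write $u=u_{+}\bar{l}+u_{-}\bar{k}+v$, where $v=Pu$ and $P$ is the projector onto the transverse space. This projector is a smooth function of $F$, so $|\nabla _{u}P|\leq C$ by (\ref{dF}). Since $P^{2}=P$, the operator $\nabla _{u}P$ maps the transverse space into its orthogonal complement and vice versa. Therefore
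\begin{equation}
\left\vert \frac{d}{d\tau }g(v,v)\right\vert =2\left\vert g\big((\nabla _{u}P)(u-v),v\big)\right\vert \leq \frac{C}{N}\sqrt{g(v,v)}.
\end{equation}
By (\ref{int}), $v$ is bounded. Next, (\ref{lk}) gives $u_{+}=-g(u,\bar{k})=\frac{1}{2}N(u^{0}-u^{n})+O(N)$. As $u^{n}<0$, we have $u_{+}\asymp 1$. Finally, $2u_{+}u_{-}=\delta +g(v,v)$ shows that $u_{-}$ is bounded. Thus $\Vert u\Vert \leq C$.

\emph{3. The boosted frame is equivalent to a parallel one.} A component of the Riemann tensor with an argument $\bar{k}$ has weight at most $1$. By (\ref{bar}) it is $O(N^{-1})$, while $\Vert R\Vert =O(N^{-2})$. Using (\ref{xik}) we obtain
\begin{equation}
\Vert \nabla _{u}F\Vert \leq \Vert R(u,\bar{k})\Vert +\Vert R(u,\xi -\bar{k})\Vert \leq \frac{C}{N},\qquad \Vert \nabla _{u}\xi \Vert =\Vert Fu\Vert \leq C.
\end{equation}
For any non-zero vector $V$ parallel along $\gamma $, Eq.~(\ref{chain}) now gives $|d\ln G(V,V)/d\tau |\leq C/N$. This is integrable. Hence the size of any tensor in a parallel frame is comparable to (\ref{bar}).

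\emph{4. Higher derivatives.} Let $|\nabla ^{m}R|$ be bounded along $\gamma $. For an invariant tensor $T$, the function $|T|^{2}$ is constant along $\xi $, so its derivative along $u$ equals that along $p$. Also $\nabla _{p}e_{0}=Bp/N$. Hence
\begin{equation}
\left\vert \frac{d|T|^{2}}{d\tau }\right\vert \leq \frac{C}{N}\left( |\nabla T|^{2}+|T|^{2}\right) .
\end{equation}
By (\ref{int}), Gronwall's inequality and downward induction, $|\nabla ^{i}R|$ is bounded for all $i\leq m$.

Take $T=\nabla ^{j}R$ with $j\leq m\leq 2j+2$. The weights $b\leq 0$ make a bounded contribution to (\ref{bar}). For $0<b\leq j+2$, put $i=\min (b,m-j)$. Then (\ref{lad}) gives $|T|_{b}\leq |T|_{\geq i}\leq CN^{i}$. Since $i-b\geq m-2j-2$, we obtain $\Vert T\Vert \leq CN^{m-2j-2}$.

We have proved our main result.

\begin{theorem}
Let a causal geodesic reach $N=0$ at the finite affine parameter $\tau =0$. Let $|R|$ be bounded and (\ref{vort}) hold along it. Then $\kappa _{H}$ exists, and it is non-zero if and only if the spatial length of the geodesic is finite. If $\kappa _{H}\neq 0$, the following hold.

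(a) The curvature is bounded in a parallel frame if and only if $|R|_{2}=O(N^{2})$ and $|R|_{1}=O(N)$.

(b) If $|\nabla ^{m}R|$ is bounded along the geodesic and $j\leq m\leq 2j+2$, then in a parallel frame
\begin{equation}
\nabla ^{j}R=O\left( |\tau |^{m/2-j-1}\right) .  \label{main}
\end{equation}

In a static spacetime (\ref{vort}) is automatic and $|\nabla ^{m}R|^{2}$ is the polynomial invariant $I_{m}$.
\end{theorem}

For $m<2j+2$ the exponent in (\ref{main}) cannot be increased. This follows from (\ref{rate1}) with $s$ slightly larger than $1+m/2$.

The conditions in (a) were obtained in \cite{pz,z,oz} for metrics with series expansions. If $|\nabla R|$ is bounded, the second of them holds automatically by (\ref{lad}). Only the components $R(l,e_{a},l,e_{b})$ can then diverge. For non-extremal horizons this proves, without expansions, the observation of \cite{z} that transverse tidal forces alone identify a TNBH.

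For $j=m=0$, Eq.~(\ref{main}) shows that $|\tau |$ times the tidal force is integrable. Integrating the deviation equation twice and applying Gronwall's inequality, we see that all its solutions stay bounded. Thus a non-extremal TNBH stretches an infalling cloud of test particles only by a finite amount.

\subsection{Extension through a non-extremal horizon}

Consider now a whole region $\mathbb{R}\times Q$, with $\xi =\partial _{t}$ and $0<N<N_{0}$. We assume that the sets $N_{1}\leq N\leq N_{2}$ in $Q$ are compact for $0<N_{1}<N_{2}<N_{0}$. We also assume that $\kappa \geq c$, that (\ref{vort}) holds and that each $|\nabla ^{m}R|$ is bounded. No coordinates or differentiable structure at $N=0$ are given in advance. Extension results such as \cite{racz} start from bounds in parallel frames, whereas here only bounds in the rest frame are available.

First, $\kappa $ is bounded above. Indeed, $|\nabla \Phi |\leq CN|F|\leq CN\kappa $ by (\ref{k1}). So $d\Phi /dN$ is bounded along the gradient lines of $N$, all of which meet a fixed compact level set. The boosted frame is thus defined for $U\leq U_{1}$, with $U_{1}$ small.

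Let $\mathcal{B}$ be the class of tensor fields that are bounded in $\Vert \cdot \Vert $, together with each of their covariant derivatives, for $U\leq U_{1}$. It is closed under products, contractions and $\nabla $. By (\ref{lad}) and (\ref{bar}), $R\in \mathcal{B}$. By (\ref{k1}) and (\ref{xik}), $\xi $ and $F$ belong to $\mathcal{B}$. By the remark around (\ref{chain}), so do $G$ and
\begin{equation}
Y=-\frac{\bar{l}}{2\lambda }.
\end{equation}
This field commutes with $\xi $, and $Y(U)=-2g(FY,\xi )=1$. By compactness its integral curves exist for all $0<U\leq U_{1}$. We carry coordinates $(t,x^{a})$ from the surface $U=U_{1}$ along these curves. This gives coordinates $(\bar{t},U,x^{a})$ in which $\xi =\partial _{\bar{t}}$ and $Y=\partial _{U}$. The metric does not depend on $\bar{t}$, and we let $x^{a}$ range over a compact patch.

The remaining argument is the one used for the smooth convergence of metrics in geometric flows \cite{ham}. We have $\partial _{U}G_{\mu \nu }=(\mathcal{L}_{Y}G)_{\mu \nu }$ and $-CG\leq \mathcal{L}_{Y}G\leq CG$. So the matrix $G_{\mu \nu }$ and its inverse are bounded, and every tensor in $\mathcal{B}$ has bounded coordinate components.

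Further, $\partial _{U}\Gamma _{\mu \nu }^{\alpha }$ is the Lie derivative of the connection along $Y$. It is the sum of $\nabla _{\mu }\nabla _{\nu }Y^{\alpha }$ and a contraction of $R$ with $Y$, so it belongs to $\mathcal{B}$. Suppose that the components of all tensors in $\mathcal{B}$ have bounded partial derivatives up to order $i$. Integration from $U=U_{1}$ gives the same for $\Gamma $. The relation $\partial T=\nabla T+(\Gamma T$ terms$)$ then gives order $i+1$ for all of $\mathcal{B}$.

By induction, all partial derivatives of $g_{\mu \nu }$ and $g^{\mu \nu }$ are bounded. The metric is therefore smooth and non-degenerate up to $U=0$. It can be continued smoothly to small negative $U$ \cite{see}, independently of $\bar{t}$. On $U=0$, Eq.~(\ref{xik}) gives $\nabla U=2F\xi =2\lambda \xi $. This surface is thus a Killing horizon with surface gravity $\lambda >0$. Conversely, if such an extension exists, polynomial invariants are continuous on it and independent of $\bar{t}$, hence bounded near $U=0$.

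\begin{theorem}
Let $N$ have compact level sets in the above sense, let $\kappa \geq c>0$, and let (\ref{vort}) hold. If every $|\nabla ^{m}R|$ is bounded, then the metric and $\xi $ extend smoothly through a non-degenerate Killing horizon at $N=0$. For a static metric, such an extension exists if and only if all the invariants $I_{m}$ are bounded near $N=0$.
\end{theorem}

\subsection{Extremal case}

We now show that example (\ref{ex2}) reflects a property of all static extremal horizons. Let the spacetime be static, and let $\gamma $ be a null geodesic with $N\rightarrow 0$ and $\kappa _{H}=0$, along which all $I_{m}$ are bounded. For the acceleration $a=\nabla \ln N$ of static observers, (\ref{k1}) and (\ref{F}) give
\begin{equation}
\nabla _{X}e_{0}=X^{0}a,\qquad \nabla _{X}a=R(X,e_{0})e_{0}-g(a,X)a+X^{0}|a|^{2}e_{0}.  \label{da}
\end{equation}

We first show that $a$ is bounded along $\gamma $. The spatial arc length $\sigma $ runs over $[0,\infty )$. By Fermat's principle, the unit tangent $q$ of the spatial path has covariant derivative $-a+g(a,q)q$ in the spatial metric. For $f=g(a,q)$ we then find
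\begin{equation}
\frac{df}{d\sigma }\leq C^{2}-|a|^{2}\leq C^{2}-f^{2}.  \label{ric}
\end{equation}
If $f<-C$ anywhere, $f$ reaches $-\infty $ at a finite $\sigma $, which is impossible. Also $f\leq \max (f(0),C)$, so $f$ is bounded. By the first inequality in (\ref{ric}), the integral of $|a|^{2}$ over every unit interval of $\sigma $ is uniformly bounded. By (\ref{da}), $|\nabla _{q}a|\leq C(1+|a|)$. These two facts bound $|a|$. Repeated use of (\ref{da}) now shows that all covariant derivatives of $\ln N$ are bounded along $\gamma $ in the static frame.

Choose $\tau _{i}\rightarrow 0$ so that the numbers $y_{i}=\ln N(\tau _{i})$ obey $y_{i+1}\leq y_{i}-2$. Let $\Theta \geq 0$ be smooth and supported in $(-1,1)$, with $\Theta (0)=1$. Put
\begin{equation}
\tilde{g}=\psi ^{-2}g,\qquad \psi =1+\sum_{i}|\tau _{i}|^{1/2}\,\Theta (\ln N-y_{i}).
\end{equation}
The new metric is static. Along $\gamma $, the function $\psi -1$ and all its covariant derivatives tend to zero in the static frame. The static components of $\tilde{\nabla}^{m}\tilde{R}$ and $\nabla ^{m}R$ therefore differ by $o(1)$ for each $m$.

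The curve $\gamma $ is a null geodesic of $\tilde{g}$ with affine tangent $\psi ^{2}u$, so it still has finite affine length. The Ricci tensors are related by
\begin{equation}
\tilde{R}_{\mu \nu }u^{\mu }u^{\nu }=R_{\mu \nu }u^{\mu }u^{\nu }+(D-2)\frac{\ddot{\psi}}{\psi }.
\end{equation}
If $\ddot{\psi}$ were bounded, we would have $\psi -1=O(|\tau |)$. This contradicts $\psi (\tau _{i})-1=|\tau _{i}|^{1/2}$. Hence the left side is unbounded whenever the first term on the right is bounded.

\begin{theorem}
Let a null geodesic of a static spacetime reach an extremal horizon with all $I_{m}$ bounded. Suppose that the curvature is bounded in a parallel frame along it. Then there is a static conformal deformation $\psi (N)^{-2}g$, with $\psi \rightarrow 1$ as $N\rightarrow 0$, for which the horizon is truly naked along this geodesic. Each polynomial invariant of the curvature and its derivatives changes by a quantity that tends to zero along the geodesic.
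\end{theorem}

\section{Rotating horizons}

Without staticity, $|\nabla ^{m}R|^{2}$ in Theorem 1 cannot simply be replaced by polynomial invariants. Consider the plane wave
\begin{equation}
ds^{2}=-2dz^{-}dz^{+}+|z^{-}|\left[ (dx^{1})^{2}+(dx^{2})^{2}\right] ,\qquad z^{-}<0,
\end{equation}
for which all such invariants vanish. It has the Killing vector $\xi =z^{+}\partial _{+}-z^{-}\partial _{-}+\frac{1}{2}x^{a}\partial _{a}$. On the totally geodesic surface $x^{a}=0$, $z^{+}>0$ one finds $N^{2}=-2z^{+}z^{-}$, $\kappa =1$ and $B=0$. Nevertheless, tidal forces diverge there as $(z^{-})^{-2}$. This is a singularity of the kind discussed in \cite{ek,es}.

For the rotating metrics studied in \cite{tz,oz}, a reflection symmetry again reduces the problem to scalars. Let
\begin{equation}
ds^{2}=-\hat{N}^{2}dt^{2}+r^{2}(d\phi -\omega dt)^{2}+h_{ij}dx^{i}dx^{j},  \label{rot}
\end{equation}
where all coefficients depend on $x^{i}$ only. Put $\eta =\partial _{\phi }$, $e_{\phi }=\eta /r$ and $\hat{e}_{0}=(\partial _{t}+\omega \eta )/\hat{N}$. The last vector is the velocity of the zero angular momentum observer (ZAMO).

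Define $J_{m}$ as in (\ref{Im}), but contract the indices with $g^{\mu \nu }-2\eta ^{\mu }\eta ^{\nu }/r^{2}$. These scalars are finite on any smooth axisymmetric horizon, away from the axis. By the reflection $(t,\phi )\rightarrow (-t,-\phi )$, $J_{m}$ is the sum of the squares of the ZAMO components of $\nabla ^{m}R$.

Let a future-directed causal geodesic $\gamma $ reach $\hat{N}=0$ at $\tau =0$, with $r\geq c$ and $J_{0}$ bounded. We express non-extremality by requiring that its projection $\hat{\gamma}$ to the surface $\Pi =\{t=\phi =0\}$ have finite length. We assume nothing about $\omega $. Estimates in the ZAMO frame carry over from $\hat{\gamma}$ to $\gamma $ by symmetry.

\emph{1. The ZAMO frame along $\hat{\gamma}$.} The surface $\Pi $ is fixed by the reflection, so it is totally geodesic. For $X$ tangent to it, the null normals $q_{\pm }=e_{\phi }\pm \hat{e}_{0}$ obey $\nabla _{X}q_{\pm }=\pm \chi (X)q_{\pm }$ with some one-form $\chi $. With $\beta =\int \chi $, the vectors $e^{\mp \beta }q_{\pm }$ are parallel along $\hat{\gamma}$. The components of $2\eta $ and $2\nabla _{X}\eta $ along them are $y_{\pm }$ and $A_{\pm }(X)$, where
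\begin{equation}
y_{\pm }=re^{\pm \beta },\qquad A_{\pm }=e^{\pm \beta }(dr\pm r\chi ).
\end{equation}
Let $\sigma $ be the arc length of $\hat{\gamma}$. Identity (\ref{k1}) for $\eta $ and the bound on $J_{0}$ give
\begin{equation}
|dy_{\pm }/d\sigma |\leq |A_{\pm }|,\qquad |DA_{\pm }/d\sigma |\leq Cy_{\pm }.
\end{equation}
Since the length is finite, $y_{\pm }$ and $A_{\pm }$ are bounded. As $y_{+}y_{-}=r^{2}\geq c$, the quantities $r$, $\beta $, $dr$ and $\chi $ are bounded too. Thus $R$ is bounded in a parallel frame along $\hat{\gamma}$. The tensor $\nabla \eta $ is also bounded, because by the reflection it has only mixed tangent-normal components.

\emph{2. The corotating Killing vector.} Fix a point $x_{0}$ of $\hat{\gamma}$ and consider the Killing vector $\zeta =\partial _{t}+\omega (x_{0})\eta $. At $x_{0}$ we have $\zeta =\hat{N}\hat{e}_{0}$ and
\begin{equation}
\nabla _{X}\zeta =X(\hat{N})\hat{e}_{0}+[\hat{N}\chi (X)-rX(\omega )]e_{\phi }.
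\end{equation}
Since $\zeta $ and $\eta $ commute, $g(\nabla _{X}\zeta ,\eta )=g(\nabla _{X}\eta ,\zeta )=-r\hat{N}\chi (X)$. Therefore
\begin{equation}
d\omega =\frac{2\hat{N}}{r}\chi ,\qquad \nabla _{X}\zeta =X(\hat{N})\hat{e}_{0}-\hat{N}\chi (X)e_{\phi }.  \label{zeta}
\end{equation}
So at $x_{0}$ the operator $\nabla \zeta $ has the form (\ref{F}), with $\hat{\kappa}=|\nabla \hat{N}|$ in place of $\kappa $ and with $B=O(\hat{N})$.

By (\ref{zeta}), $\omega $ has a limit $\omega _{H}$. Put $\xi =\partial _{t}+\omega _{H}\eta $. Along $\hat{\gamma}$, identity (\ref{k1}) is a linear system with bounded coefficients for the pair $(\xi ,\nabla \xi )$. This pair therefore has a finite non-zero limit. Since $\xi \rightarrow 0$ and $\nabla \xi -\nabla \zeta \rightarrow 0$, we conclude that $\hat{\kappa}\asymp 1$ near $\tau =0$.

\emph{3. The rate of corotation.} Let $E$ and $L$ be the conserved energy and angular momentum, and put $\hat{\varepsilon}=E-\omega L>0$. We have $d\sigma /d\tau \leq \hat{\varepsilon}/\hat{N}$, so $|\dot{\omega}|\leq C\hat{\varepsilon}$ by (\ref{zeta}). Then $|d\hat{\varepsilon}/d\tau |\leq C\hat{\varepsilon}$, whence $\hat{\varepsilon}\asymp 1$ and $|\omega -\omega _{H}|\leq C|\tau |$.

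Further, $\hat{N}^{2}=-g(\zeta ,\zeta )+r^{2}[\omega -\omega (x_{0})]^{2}$. At $x_{0}$ the last term vanishes together with its first $\tau $-derivative, and its second derivative is bounded. The calculation that led to (\ref{UU}), applied to $\zeta $ at each point, thus gives (\ref{UU}) for $\hat{N}^{2}$, $\hat{\kappa}$ and $\hat{\varepsilon}$. Hence $\hat{N}^{2}\asymp |\tau |$, and
\begin{equation}
\omega -\omega _{H}=O(\hat{N}^{2}).  \label{rig}
\end{equation}

It follows that $\xi =\hat{N}\hat{e}_{0}+O(\hat{N}^{2})$ and $\nabla \xi =\nabla \zeta +O(\hat{N}^{2})$. So $\xi $ is time-like near $\tau =0$, $N/\hat{N}\rightarrow 1$, and the rest frame of $\xi $ moves with velocity $O(N)$ relative to the ZAMO. Consequently (\ref{vort}) holds, $\kappa _{H}>0$ and $|\nabla ^{m}R|^{2}\asymp J_{m}$.

\begin{theorem}
Let a causal geodesic of the metric (\ref{rot}) reach $\hat{N}=0$ at a finite affine parameter, with $r$ bounded away from zero and $J_{0}$ bounded. Let its projection to $\Pi $ have finite length. Then (\ref{rig}) holds, and statements (a) and (b) of Theorem 1 hold for $\xi =\partial _{t}+\omega _{H}\partial _{\phi }$, with $J_{m}$ in place of $|\nabla ^{m}R|^{2}$. In particular, the curvature is bounded in free fall if $J_{2}$ is bounded.
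\end{theorem}

\section{Summary and discussion}

Whether bounded curvature scalars guarantee a regular static horizon is decided by the surface gravity. The results are collected in Table 1. Lines 1--4 also hold for rotating horizons under the conditions of Theorem 4, with $J_{m}$ in place of $I_{m}$.

\medskip
\noindent Table 1. Bounded invariants and curvature in free fall.

\noindent
\begin{tabular}{|l|l|l|l|l|}
\hline
& $\kappa _{H}$ & Bounded & Curvature in free fall & Type of horizon \\ \hline
1 & $>0$ & $I_{0}$ & $O(|\tau |^{-1})$ & may be truly naked \\ \hline
2 & $>0$ & $I_{0}$, $I_{1}$ & $O(|\tau |^{-1/2})$ & may be truly naked \\ \hline
3 & $>0$ & $I_{0}$, $I_{2}$ & bounded & not truly naked \\ \hline
4 & $>0$ & $I_{0}$, $I_{2j+2}$ & bounded with $j$ derivatives & not truly naked \\ \hline
5 & $>0$ & all $I_{m}$ & bounded with all derivatives & smooth (Theorem 2) \\ \hline
6 & $0$ & all $I_{m}$ & may be unbounded & may be truly naked \\ \hline
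\end{tabular}
\medskip

The objects grouped in \cite{pz,z} under the name TNBH are thus of two kinds. A static non-extremal TNBH is a scalar singularity which the Kretschmann scalar misses: the invariant $I_{2}$ is unbounded along the observer's own worldline. An extremal TNBH can leave all polynomial invariants finite, even for an asymptotically flat solution with ordinary charged dust. The difference comes from the factor $N/\kappa $ in (\ref{lad}), which is the inverse acceleration of a static observer. It tends to zero on a non-extremal horizon, whereas in the extremal case of Sec.~IV~D it stays away from zero.

The results have some limits. Line 3 has no converse, since $I_{2}$ can diverge while the free-fall curvature is finite \cite{pz}; the exact criterion at that order is Theorem 1(a). In the rotating case our scalars contain the axial Killing vector, and geodesics that approach the axis are not covered. We have not determined whether polynomial invariants of the curvature alone suffice for the metrics (\ref{rot}).

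\end{document}
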